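# Proof of dynamic quantum critical scaling in trapped lattice bosons

Claude

*Autonomous unpublished manuscript*

**Near a zero temperature phase transition, response functions are expected to depend on frequency only through ω/T, with a line shape shared by a whole class of systems. Hazzard and Mueller [1] proposed reading such scaling functions off the density profiles and spectra of trapped atoms. Their protocol assumes the scaling forms and the Thomas-Fermi approximation, and they tested it numerically for static quantities only. Here we prove static and real-frequency scaling, and identify the scaling functions, at both edges of each Mott lobe of the Bose-Hubbard model at small fixed t/U. The proof applies to uniform systems and to sufficiently wide traps. In one dimension the spectral function and the dynamic structure factor converge to those of the impenetrable Bose gas. In higher dimensions, on the insulating side of the edge, the spectral function converges to that of the ideal Bose gas. The key is a sum rule which turns an accurate free energy into control of real-time dynamics.**

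Renormalization group arguments place the lobe edge in the dilute Bose gas class [2,3], and the static scaling of this class has been observed in cold atoms [4]. Its one-dimensional dynamics is exactly solvable for impenetrable bosons [5,6]. Barthel, Schollwöck and Sachdev [7] computed the resulting spectral function and gave numerical evidence for its universality, and neutron scattering supports the same picture [8].

The rigorous results that we know of cover less. They establish the Mott phase [9], isolated quasiparticle bands in weakly coupled lattice systems [10], and the free energies of dilute Bose and magnon gases [11,12]. Thermal time correlations have been controlled for weakly coupled fermions [13]. We know of no earlier proof of ω/T scaling at the Mott transition at finite U. The difficulty is that the model is not integrable, its interaction is strong, and the relevant times diverge as 1/T.

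We set U = ħ = k_B = 1 and consider the Gibbs state at temperature T = 1/β of

$$H=-t\sum_{\langle x,x'\rangle}(b_x^\dagger b_{x'}+{\rm H.c.})+\sum_x\left[\tfrac12 n_x(n_x-1)-\mu_xn_x\right]\tag{1}$$

on a finite box in ℤ^d with open boundaries. The local chemical potential μ_x is bounded above by a fixed constant. We observe a cubic window Λ of side L, and let T → 0 with

$$\eta\equiv L^{-1/2}+\max_{x\in\Lambda}|\mu_x-\mu|=o(T^{1+d/2}).\tag{2}$$

This includes the thermodynamic limit and sufficiently wide harmonic traps. The rest of the cloud may be in any phase.

Fix a filling $\bar n\ge0$. Let σ = +1 denote the upper edge of its lobe, and σ = −1 the lower edge (for $\bar n\ge1$). Put $n_+=\bar n+1$ and $n_-=\bar n$. For all t below a threshold $t_0(d,\bar n)>0$, we construct a critical point, a mass and a quasiparticle weight as convergent series,

$$\mu_c=\bar n-\tfrac12+\sigma(\tfrac12-2dn_\sigma t)+O(t^2),\qquad \frac1{2m}=n_\sigma t+O(t^2),\qquad Z=n_\sigma+O(t).$$

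We hold t and $s=\sigma(\mu_c-\mu)/T$ fixed. In d = 1, s is any real number and we set ζ = −1. In d ≥ 2 we take s > 0 and set ζ = +1. Define

$$\lambda=(2mT)^{-1/2},\qquad f_p=\frac1{e^{p^2+s}-\zeta},\qquad \Psi_d(s)=\int\frac{d^dp}{(2\pi)^d}f_p .$$

Let $B_x=b_x$ at an upper edge and $B_x=b_x^\dagger$ at a lower edge. For a smooth, compactly supported φ, the local single-particle and Bragg probes are

$$B(\varphi)=\lambda^{-d/2}\sum_x\bar\varphi\big(\tfrac{x-y}\lambda\big)B_x,\qquad n(\varphi)=\sum_x\varphi\big(\tfrac{x-y}\lambda\big)(n_x-\bar n),$$

with φ real in the second. The spectrum $S_O$ of a probe O is the positive measure in u = ω/T defined by

$$\langle O_\tau^\dagger O\rangle=\int e^{iu\tau}S_O(du),\qquad O_\tau=e^{i\beta H\tau}Oe^{-i\beta H\tau}.$$

We average it over centers y at distance at least $L^{1/2}$ from the boundary of the window. Convergence of spectra means convergence against every continuous, compactly supported function of u. The resolution may therefore be any fixed fraction of T.

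Our main result is that, for 0 < t < t₀, the following limits hold as T → 0.

(i) In every dimension, the mean density n in the window obeys

$$\lambda^d(n-\bar n)\to\sigma\Psi_d(s).\tag{3}$$

(ii) In d ≥ 2,

$$S_{B(\varphi)}\to Z\int\frac{d^dp}{(2\pi)^d}|\hat\varphi(p)|^2f_p\,\delta(u-p^2-s)\,du .\tag{4}$$

(iii) In d = 1, $Z^{-1}S_{B(\varphi)}$ converges to a measure that depends only on s and φ. It is the spectrum of the impenetrable Bose gas, by which we mean the scaling limit of the hard-core chain at its vacuum edge. Moreover,

$$S_{n(\varphi)}\to\Big[\Big(\Psi_1(s)\!\int\!\varphi\Big)^2\delta(u)+\int\frac{dp\,dp'}{(2\pi)^2}|\hat\varphi(p-p')|^2f_p(1-f_{p'})\,\delta(u-p^2+p'^2)\Big]du .\tag{5}$$

Equation (3) proves the collapse of Ref. [1], with z = 2. The t = 0 background subtracted there differs from $\bar n$ by only $O(e^{-ct/T})$. If the compressibility κ is measured by finite differences in s, and the step is sent to zero after T, then $\lambda^dT\kappa\to-\Psi_d'(s)$. In two dimensions the collapse curve is

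$$\kappa=\frac m{2\pi}\left(e^{2\pi|n-\bar n|/mT}-1\right),\tag{6}$$

and the range s > 0 covers every positive value of $|n-\bar n|/T$.

Statements (ii) and (iii) give the dynamic scaling functions. The proof of (iii) also covers hard-core bosons with any finite-range repulsion. It thus establishes the scaling and universality hypothesis of Ref. [7] for the models simulated there, in the sense of convergence defined above.

The mechanism is simple. Let $\Phi(v)=e^v-1-v\ge0$. For any operators $c_k$ and energies $\xi_k$, detailed balance gives

$$\sum_k\int\Phi(u-\beta\xi_k)S_{c_k}(du)=\sum_k\Big[e^{-\beta\xi_k}\langle c_kc_k^\dagger\rangle-\langle c_k^\dagger c_k\rangle\Big]-\beta\sum_k\big\langle c_k^\dagger([c_k,H]-\xi_kc_k)\big\rangle .\tag{7}$$

The left side measures how far the spectra are from sharp lines, while the right side is static. Its non-negativity is the energy-entropy balance inequality [14], and its last term is the Galitskii-Migdal-Koltun sum [15]. We show that for suitably dressed $c_k$, matching bounds on the free energy force the right side to be negligible. No expansion of the time evolution is needed.

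**Conclusions.** At the lobe edges, the density profiles and local spectra of a wide trap converge to universal functions, with m and Z as the only non-universal factors. The result has limits. It does not cover the lobe tip or the Fermi-Hubbard model. In d ≥ 2 it does not cover s ≤ 0 or the density response. It gives no convergence rate, and in d = 2 convergence is expected to be only logarithmic [3,16]. Condition (2) is sufficient, but is much stronger than present experiments satisfy.

## Supplementary information

**Conventions.** Constants C and c > 0 are independent of T, L and the system. Wherever powers of t are displayed, they are also independent of t. We write $\mathcal N=(L/\lambda)^d$, so that $\eta L^d=o(T\mathcal N)$. The operator norm is $\|O\|_\infty$. The state norm is $\|O\|^2=\langle O^\dagger O\rangle$, averaged over y when O depends on y. Expanding in energy eigenstates gives

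$$\int S_O=\|O\|^2,\qquad S_{O^\dagger}(-du)=e^uS_O(du),\qquad \int u\,S_O=\beta\langle O^\dagger[O,H]\rangle .\tag{S1}$$

These relations prove Eq. (7).

Since $u\le e^u-1$, they also give $\langle b_x^\dagger[b_x,H]\rangle\le T$. Hence

$$\langle n_x(n_x-1)\rangle\le T+C\max_{x'}\langle n_{x'}\rangle .$$

Applying this first at the site of largest density shows that $\langle n_x^2\rangle\le C$ everywhere.

**Dressing the Mott state.** We decouple the Mott state and its one-quasiparticle band from all other states by a quasi-local unitary. Related constructions appear in Refs. [10,17,18]. The version needed here, with unbounded hopping, is proved in full.

Let $q_x=n_x-\bar n$, and label the site states by q. Up to a constant, the window Hamiltonian at uniform μ is

$$H_\Lambda=H_0+tJ-\tilde\mu\sum_xq_x,\qquad H_0=\tfrac12\sum_xq_x^2,\qquad \tilde\mu=\mu-\bar n+\tfrac12,$$

where tJ is the hopping term.

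Call a configuration *simple* if it vanishes, or if its only nonzero entry equals σ. Define monomials $E(\alpha,\gamma)=\bigotimes|\alpha_x\rangle\langle\gamma_x|$, where the product runs over the sites with $(\alpha_x,\gamma_x)\ne(0,0)$. The substitution $|0\rangle\langle0|=1-\sum_{q\ne0}|q\rangle\langle q|$ expands every local operator uniquely in monomials. A monomial is *mixed* if exactly one of its output α and its input γ is simple.

Each term generated below is labeled by the connected list of bonds from which it arose. A *block* F collects the monomials with a given label and given supports A of α and A′ of γ. Set

$$|F|=2^{|A\cup A'|}\sup_\gamma\frac{\sum_\alpha|F(\alpha,\gamma)|}{1+|\gamma|_1}.$$

For a sum of blocks, $\|\cdot\|_*$ is the sum of these norms. If the sum is translation invariant, we count one block per translation class. The norms of J, $b_x$, $b_x^\dagger$ and $q_x$ are finite.

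Let Ω be a translation-invariant sum of charge-conserving mixed monomials. We define $[\![\Omega]\!]$ as the sum of $2^{|X|}w|\Omega(\alpha,\gamma)|$ over translation classes. Here X is the support of the monomial and $w=|\alpha|_1+|\gamma|_1\ge|X|$. Let Π keep the mixed monomials with simple input. We claim that

$$\|[F,\Omega]\|_*\le Cr\|F\|_*[\![\Omega]\!]\quad\text{if all blocks of }F\text{ have }|A\cup A'|\le r,\tag{S2}$$

$$\|\Pi[F,\Omega]\|_*\le C\|F\|_*[\![\Omega]\!]\quad\text{if }F\text{ conserves charge and has no mixed monomials.}\tag{S3}$$

To prove these, take a block F on $Y=A\cup A'$ and a monomial $E=E(\alpha,\gamma)$ on X. They commute unless X meets Y. In EF, the input of F is a restriction of the input of the product. In FE, it agrees with the input of the product off X, and with α on X.

Projectors $|0\rangle\langle0|$ may appear on a subset O of X∩Y. Expanding them gives blocks whose prefactors sum to $2^{|X\cup Y|}(3/2)^{|O|}$. Each of the two products therefore has norm at most

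$$(3/4)^{|X\cap Y|}\,2^{|X|}\,|F|\Big(1+\sum_{x\in X\cap A'}|\alpha_x|\Big).$$

Summing over the translates of E that meet Y gives at most $2|Y|\,w\,2^{|X|}|F|$. This proves (S2).

For (S3), the input of the product must be simple. In EF, and in FE when X misses A′, this makes the input of F simple. Then F is a single-quasiparticle hop, so $|Y|\le2$ and (S2) applies. In the remaining case X meets A′ and contains all but at most one of its sites. These translates contribute at most $2|A'|(3/4)^{|A'|-1}w\,2^{|X|}|F|$, and $|A'|(3/4)^{|A'|-1}<2$. This proves (S3).

We now seek $\mathcal U(t)$ with $\mathcal U(0)=1$ and $d\mathcal U/dt=\mathcal U\Omega$. Expand

$$\Omega=\sum_{j\ge0}t^j\Omega_j,\qquad \mathcal U^\dagger J\mathcal U=\sum_{j\ge0}t^jJ_j,\qquad \mathcal U^\dagger(H_0+tJ)\mathcal U=H_0+\sum_{j\ge1}t^jD_j .$$

Differentiating in t gives

$$(j+1)J_{j+1}=\sum_{a+b=j}[J_a,\Omega_b],\qquad (j+1)D_{j+1}=R_j+[H_0,\Omega_j],$$

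where $R_j=J_j+\sum_{a+b=j,\,a\ge1}[D_a,\Omega_b]$.

Choose the anti-Hermitian $\Omega_j$ so that $[H_0,\Omega_j]$ cancels the mixed part of $R_j$. For a charge-conserving mixed monomial, the values of $H_0$ on α and γ differ by at least w/4. Hence $[\![\Omega_j]\!]\le16\|\Pi R_j\|_*$.

Blocks of $J_a$ and $D_a$ involve at most a + 2 sites, so the factor j + 1 absorbs the factor r in (S2). The equation for $\Omega_j$ has no such factor, and there we use (S3). With $v_j=\|J_j\|_*$, $d_j=\|D_j\|_*$ and $g_j=[\![\Omega_j]\!]$, we obtain

$$v_{j+1}\le C\sum_{a+b=j}v_ag_b,\qquad d_{j+1}\le v_j+C\sum_{a+b=j}d_ag_b,\qquad g_j\le Cv_j+C\sum_{a+b=j}d_ag_b .$$

These sequences are majorized by the Taylor coefficients of the solution of

$$v=v_0+Ctvg,\qquad d=t(v+Cdg),\qquad g=C(v+dg).$$

By the implicit function theorem this solution is analytic at t = 0. All three sequences are therefore bounded by $C^{j+1}$.

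The operators $\mathcal U^\dagger b_x\mathcal U$, $\mathcal U^\dagger b_x^\dagger\mathcal U$ and $\mathcal U^\dagger q_x\mathcal U$ obey the same recursion as $J_j$, and hence the same bounds. For the window, we keep exactly the terms whose labels lie in Λ. The series converge in each particle-number sector, which is finite dimensional. They define a number-conserving unitary acting only on Λ.

**Effective Hamiltonian.** Call a site *excited* if $q\notin\{0,\sigma\}$. Let $a_x=|0\rangle\langle\sigma|$ and $\nu_x=a_x^\dagger a_x$. Let $\theta_x$ equal $q_x^2$ on excited states and zero otherwise. The unwanted configurations are counted by

$$\mathcal G=\sum_{x\in\Lambda}\theta_x,\qquad \mathcal P=\sum_{x\ne x'\in\Lambda}2^{-|x-x'|}\nu_x\nu_{x'} .$$

For a block F, let X now be the set of sites in its label, and $N_X$ their particle number. Put $|F|_+=\max(|F|,|F^\dagger|)$. The adjoint blocks obey the bounds already proved. Schur's test in each sector of $N_X$ gives

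$$\|F\|\le C|F|_+\,\big\||X|+N_X\big\| .\tag{S4}$$

On non-simple configurations of X we have $(|X|+N_X)^2\le C|X|^2\Theta_X$, where

$$\Theta_X=\sum_{x\in X}\theta_x+\sum_{x\ne x'\in X}\nu_x\nu_{x'} .$$

Split each block according to which of α and γ are simple. Then

$$\begin{aligned}\|F\|^2&\le C|F|_+^2|X|^2\langle\Theta_X\rangle&&(\gamma\text{ non-simple}),\\ |\langle F\rangle|&\le C|F|_+|X|^2\langle\Theta_X\rangle&&(\alpha\text{ and }\gamma\text{ non-simple}).\end{aligned}\tag{S5}$$

Blocks of order $t^j$ have $|X|\le j+1$. All sums over blocks below therefore converge for small t, even with extra factors of $2^j$ and powers of j.

Set $c_x=a_x$ in d ≥ 2. In d = 1 set $c_x=a_x\prod_{x'<x}(-1)^{q_{x'}}$, where the string runs to the left end of the whole system. In both cases

$$c_xc_{x'}=\zeta c_{x'}c_x,\qquad c_x^2=0,\qquad c_xc_{x'}^\dagger-\zeta c_{x'}^\dagger c_x=\delta_{xx'}\big(|0\rangle\langle0|_x-\zeta\nu_x\big).$$

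Since no mixed monomials remain,

$$\mathcal U^\dagger H_\Lambda\mathcal U=E_\Lambda+\sum_{x,x'}h_\Lambda(x,x')c_x^\dagger c_{x'}+H_{\rm exc}+W .\tag{S6}$$

Here $E_\Lambda$ is a constant, and $H_{\rm exc}$ is the on-site energy of the excited states. The operator W connects only non-simple configurations. In d = 1 it includes the differences $a_x^\dagger a_{x'}-c_x^\dagger c_{x'}$. These first occur at order t² and also obey (S5).

The kernel $h_\Lambda$ agrees with an exponentially decaying, real, cubic-symmetric bulk kernel, up to boundary terms of total size $O(L^{d-1})$. Its leading hopping amplitude is $-n_\sigma t$. We write its Fourier transform as

$$\xi_k=\varepsilon_k+\sigma(\mu_c-\mu),\qquad \varepsilon_k=k^2/2m+O(k^4),\qquad \varepsilon_k\ge ctk^2 .$$

This defines $\mu_c$ and m.

Because $\tilde\mu=\sigma/2+O(t)$ at small T, and $q(q-\sigma)\ge q^2/2$ on excited states, we have $H_{\rm exc}\ge\mathcal G/5$. In any state,

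$$|\langle W\rangle|\le C\sqrt t\,\langle t\mathcal P+\mathcal G\rangle .\tag{S7}$$

Indeed, by (S5) the orders j ≥ 2 contribute at most $Ct^2\langle\mathcal P+\mathcal G\rangle$. Each first-order monomial has an excited site in its input or its output. A bond $X=\{x,x'\}$ thus contributes at most $Ct\langle\theta_x+\theta_{x'}\rangle^{1/2}\langle\Theta_X\rangle^{1/2}$, and (S7) follows.

**Close pairs.** We must bound $\mathcal P$ without spending the kinetic energy of the thermal modes. Using only high momenta for this purpose is an idea from the theory of dilute gases [19].

Identify Λ periodically, purely to define Fourier modes $c_k$. Put $N_k=\langle c_k^\dagger c_k\rangle$, $N=\sum_kN_k$ and $K=\sum_kk^2N_k$. We claim that, for any state and $1\ll\ell\ll L$,

$$\langle\mathcal P\rangle\le C\sum_k\pi_kN_k,\qquad \pi_k=\big[\min(1,\ell^2k^2)+\ell^{-1}\big]k^2+\ell^{-5/2}.\tag{S8}$$

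The starting point is the identity $c_{x+r}c_x=(c_{x+r}-c_x)c_x=\zeta c_x(c_{x+r}-c_x)$. It gives

$$\sum_x\langle\nu_{x+r}\nu_x\rangle\le|r|^2K\qquad(r\ne0).$$

Tile Λ by cubes Q with sides between $\sqrt\ell$ and $2\sqrt\ell$, and let $\nu_Q=\sum_{x\in Q}\nu_x$. It follows that

$$\sum_Q\langle\nu_Q^2\rangle\le N+C\ell^{1+d/2}K .$$

Next write $c=c^<+c^>$. Here $c^<$ is the convolution of c with a normalized non-negative bump of width ℓ, whose gradient is $O(\ell^{-d-1})$. The high part satisfies

$$\sum_x\|c_x(c^>_{x+r}-c^>_x)\|^2\le C|r|^2\sum_k\min(1,\ell^2k^2)k^2N_k .$$

For the low part, $c^<_{x+r}-c^<_x=\sum_{r'}v(r')c_{x+r'}$. The coefficients v are supported on two cubes of side O(ℓ) and obey $|v|\le C|r|\ell^{-d-1}$. Apply the Cauchy-Schwarz inequality and $2\nu_Q\nu_{Q'}\le\nu_Q^2+\nu_{Q'}^2$. Since each Q is paired with $O(\ell^{d/2})$ cubes Q′,

$$\sum_x\|(c^<_{x+r}-c^<_x)c_x\|^2\le C|r|^2\ell^{-2-d/2}\sum_Q\langle\nu_Q^2\rangle\le C|r|^2(\ell^{-5/2}N+\ell^{-1}K).$$

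Summing over r with weight $2^{-|r|}$ proves (S8).

We take $\ell=T^{-9/20}$. Then $\pi_k\le2k^2+o(T)$ for all k, and $\pi_k=o(T)$ when $p=\lambda k$ is bounded.

**Free energy.** Let $\mathcal F=\langle H_\Lambda\rangle-T\mathcal S$, where $\mathcal S$ is the entropy of a state on Λ. The reduced Gibbs state minimizes $\mathcal F$ up to an error $O(\eta L^d)$. To see this, compare the Gibbs state with the product of its own exterior marginal and a number-conserving trial state on Λ. Then use subadditivity of entropy and $\langle n_x^2\rangle\le C$.

From here on we conjugate the state and the full Hamiltonian by $\mathcal U$. Define

$$P_0(\epsilon)=-\zeta\ln(1-\zeta e^{-\epsilon}),\qquad P=\int\frac{d^dp}{(2\pi)^d}P_0(p^2+s).$$

*Upper bound.* Consider the continuum ideal gas with one-body energy $-\nabla^2+s$, at unit temperature, in a Dirichlet cube of side $L_0$. Take fermions in d = 1 and bosons in d ≥ 2. Its partition function $\Xi$ obeys $L_0^{-d}\ln\Xi\to P$ as $L_0\to\infty$.

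Smooth wave functions that vanish near the walls and near all coincidences of particles are dense in the energy norm. In d = 1 this follows from antisymmetry. In d ≥ 2 it holds because the coincidence set has zero capacity. We can therefore choose finitely many such orthonormal functions whose Boltzmann weights sum to at least Ξ/e.

Sample these functions at spacing 1/λ, use them as amplitudes for products of the $c_x^\dagger$, and orthonormalize. By Taylor expansion, their one-body energies divided by T converge to the continuum values. Place independent Boltzmann mixtures of them in boxes of side $\lceil L_0\lambda\rceil$.

No site is excited, and all quasiparticles are separated by a fixed multiple of λ. By (S7), ⟨W⟩ per site is exponentially small in λ. Letting T → 0 and then $L_0\to\infty$, we find for the reduced Gibbs state

$$\mathcal F\le E_\Lambda-T\mathcal N\,[P-o(1)].\tag{S9}$$

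*Lower bound.* For small t, Eqs. (S6)–(S8) give

$$\langle H_\Lambda\rangle\ge E_\Lambda+\sum_k\tilde\xi_kN_k+t^{3/2}\langle\mathcal P\rangle+\tfrac16\langle\mathcal G\rangle-CL^{d-1},\qquad \tilde\xi_k=\xi_k-Ct^{3/2}\pi_k .$$

Here $\beta\tilde\xi_k\ge cp^2+s-o(1)$ for all k, and $\beta\tilde\xi_k\to p^2+s$ uniformly for bounded p.

Embed each site in a canonical Bose or Fermi mode tensored with a register, by

$$|0\rangle\mapsto|0,\emptyset\rangle,\qquad|\sigma\rangle\mapsto|1,\emptyset\rangle,\qquad|q\rangle\mapsto|0,q\rangle\ \text{ for excited }q .$$

The canonical annihilators act on the image as $c_x$ does. In d = 1 their strings include the parity of the registers. The Gibbs variational principle on the larger space gives

$$\mathcal S\le\sum_k\mathfrak s(N_k)+\tfrac\beta{12}\langle\mathcal G\rangle+CL^de^{-\beta/12},$$

where $\mathfrak s(n)=-n\ln n+\zeta(1+\zeta n)\ln(1+\zeta n)$.

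Define the single-mode relative entropies

$$\mathcal D_k=\beta\tilde\xi_kN_k-\mathfrak s(N_k)+P_0(\beta\tilde\xi_k)\ge0 .$$

By dominated convergence, $\sum_kP_0(\beta\tilde\xi_k)=\mathcal N[P+o(1)]$. Comparison with (S9) then yields

$$\sum_k\mathcal D_k=o(\mathcal N),\qquad \langle\mathcal P+\mathcal G\rangle=o(T\mathcal N).\tag{S10}$$

For bounded p, strict convexity gives $|N_k-f_p|\le\delta+C_\delta\mathcal D_k$ for any δ > 0 and small T. For large p, we have $\mathcal D_k\ge\frac12\beta\tilde\xi_kN_k-P_0(\frac12\beta\tilde\xi_k)$. Together these imply

$$\sum_k(1+\lambda^2k^2)\,|N_k-f_{\lambda k}|=o(\mathcal N).\tag{S11}$$

In particular $N=O(\mathcal N)$ and $K=O(T\mathcal N)$. The total charge in Λ commutes with $\mathcal U$, and differs from $\sigma\sum_x\nu_x$ by at most $\mathcal G$. This proves (i).

**Sum rule.** We now evaluate the right side of Eq. (7). Put $\epsilon=\beta\xi_k$. Since $\langle c_kc_k^\dagger\rangle\le1+\zeta N_k$, each bracket in the first sum is at most

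$$(1-\zeta e^{-\epsilon})\big[(e^\epsilon-\zeta)^{-1}-N_k\big].$$

By (S11), that sum is at most $o(\mathcal N)$.

For the second sum, Parseval's identity gives $\sum_kc_k^\dagger[c_k,H]=\sum_xc_x^\dagger[c_x,H]$. There are four kinds of terms.

1. The identity $\sum_xc_x^\dagger[c_x,c_{x'}^\dagger c_{x''}]=c_{x'}^\dagger c_{x''}$ holds exactly. The one-body term therefore gives $\sum_k\xi_kN_k+O(L^{d-1})$.
2. $H_{\rm exc}$ and the exterior Hamiltonian commute with $c_x$.
3. A block F of W gives $\sum_{x\in X}(\nu_xF-c_x^\dagger Fc_x)$. By (S5) and $c_x^\dagger\Theta_Xc_x\le\Theta_X$, these contribute $O(\langle\mathcal P+\mathcal G\rangle)$ in total.
4. The dressed boundary hopping and the dressed potential $\mu_x-\mu$ remain. We bound their blocks by (S4), using $\langle n_x^2\rangle\le C(1+\langle\theta_x\rangle)$ inside Λ and $\langle n_x^2\rangle\le C$ outside. Since $\langle\mathcal G\rangle\le L^d$, the Cauchy-Schwarz inequality gives $O(L^{d-1/2})$ and $O(\eta L^d)$ respectively.

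Every error is $o(T\mathcal N)$. Consequently

$$\sum_k\int\Phi(u-\beta\xi_k)\,S_{c_k}(du)=o(\mathcal N).\tag{S12}$$

Define $c(\varphi)$ and $a(\varphi)$ in the same way as $B(\varphi)$. Extending the average over y to the whole periodic window changes their spectra by $O(\eta\lambda^d)=o(1)$. Parseval's identity then gives

$$S_{c(\varphi)}=\mathcal N^{-1}\sum_k|\hat\varphi_\lambda(k)|^2S_{c_k}+o(1),$$

where $\hat\varphi_\lambda(k)=\lambda^{-d}\sum_x\varphi(x/\lambda)e^{-ikx}$ is bounded and tends to $\hat\varphi(p)$. Because $\Phi(v)\ge c\min(1,v^2)$, Eqs. (S11) and (S12) show that $S_{c(\varphi)}$ has the limit in Eq. (4), without the factor Z.

**Physical probes.** For fixed $u_0$, define the seminorm $\|O\|_{u_0}^2=S_O([-u_0,u_0])$. By (S1),

$$\|O\|_{u_0}\le\min\big(\|O\|,\ e^{u_0/2}\|O^\dagger\|\big).$$

A term is therefore negligible at low frequency if either it or its adjoint is small.

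Sort the monomials of the dressed probe as

$$\mathcal U^\dagger B_x\mathcal U=\sum_rz(r)a_{x+r}+F_x^{\rm in}+F_x^{\rm out}.$$

The term $F^{\rm in}$ has non-simple input. The term $F^{\rm out}$ has simple input and non-simple output. Labels that reach from the probe to the boundary have order at least $L^{1/2}/2$ and are negligible.

The coefficients $z(r)=\sqrt{n_\sigma}\,\delta_{r0}+O(t)$ decay exponentially, and we define $\sqrt Z=\sum_rz(r)$. By (S5) and (S10),

$$\sum_x\big(\|F_x^{\rm in}\|^2+\|F_x^{{\rm out}\dagger}\|^2\big)=o(T\mathcal N).$$

After smearing, these terms have squared seminorm o(T). Replacing the first term by $\sqrt Za_x$ costs $O(\lambda^{-2})$, because φ is smooth. Thus $B(\varphi)$ may be replaced by $\sqrt Za(\varphi)$. In d ≥ 2 we have a = c, and (ii) follows.

In d = 1, decompose $\mathcal U^\dagger q_x\mathcal U$ in the same way. Charge conservation, $\sum_x\mathcal U^\dagger q_x\mathcal U=\sum_xq_x$, holds label by label. The constant term therefore vanishes in the bulk, and the one-body kernels sum over x to σ times the identity.

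The one-body part of $n(\varphi)$ is then $\sigma\nu(\varphi)$, where $\nu(\varphi)=\sum_x\varphi(\frac{x-y}\lambda)\nu_x$. The error has squared norm $O(\lambda^{-1})$. The remaining terms have squared seminorm $\lambda^2L^{-1}o(T\mathcal N)=o(\lambda^{-1})$. It remains to find the spectra of $\nu(\varphi)$ and $a(\varphi)$.

**Free fermion dynamics in one dimension.** The $c_x$ fail to be canonical fermions only on excited states. Pair the even excited levels with the odd ones by any bijection, and extend $a_x$ to act as a lowering operator on each pair. This gives exact fermions $\hat c_x$, with occupations $\hat\nu_x\ge\nu_x$. By (S10), the smeared operators and their adjoints change by o(1) in the state norm.

Identify site y + j with the normalized indicator of $[j/\lambda,(j+1)/\lambda)$. This defines $\hat c(\varphi)$ for every $\varphi\in L^2(\mathbb R)$, with $\|\hat c(\varphi)\|_\infty\le\|\varphi\|_2$. The continuum anticommutation relations hold in the limit.

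*Linear operators.* We have $\Phi(v)\ge c(1+e^v)\min(1,v^2)$. So (S12) shows that $\hat c(\varphi)_\tau-\hat c(e^{i\tau(p^2+s)}\varphi)$ and its adjoint tend to zero in the state norm. This holds first for compactly supported $\hat\varphi$, and then by density for all φ. In particular the spectra of $\hat c(\varphi)$ and $\hat c(\varphi)^\dagger$ are tight.

*Polynomials.* Suppose that E is uniformly bounded and $\|E\|\to0$. Let O be uniformly bounded with a tight spectrum, and let $O^\delta$ be its Gaussian time average of width δ. If ρ is the Gibbs state, then $\|\rho^{-1/2}O^\delta\rho^{1/2}\|_\infty\le C_\delta$. Hence

$$\|EO\|\le\|E\|_\infty\|O-O^\delta\|+C_\delta\|E\| .$$

Letting T → 0 and then δ → 0 shows that $\|EO\|\to0$. By induction, every polynomial in the $\hat c(\varphi)$ and their adjoints evolves freely in the limit.

The Kubo-Martin-Schwinger (KMS) condition survives the average over y and passes to the limit. Every limit state is therefore a KMS state, at unit temperature, for the free evolution generated by p² + s. On the fermion algebra this state is unique: it is the quasi-free state with occupations $f_p$ (Ref. [20], Example 5.3.2). All two-time correlators of polynomials thus converge to those of the ideal Fermi gas.

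*Local operators.* It is convenient to use

$$\mathcal C_O(\tau)={\rm Tr}\big[\rho^{1/2}O_\tau^\dagger\rho^{1/2}O\big]=\int e^{u/2+iu\tau}S_O(du),$$

again averaged over y. Its value at τ = 0 is a squared seminorm, and

$$\mathcal C_O(0)\le\|O\|\,\|O^\dagger\| .\tag{S13}$$

By Lévy's theorem, pointwise convergence of $\mathcal C_O$ to a continuous function implies convergence of $S_O$. For polynomials, $\mathcal C_O$ converges because $S_O$ converges weakly and $\int e^uS_O$ is bounded.

Fix a bounded interval I in scaled units. The averaged state of the fermions in I is a density matrix on the Fock space over $L^2(I)$. Its one-body matrix converges weakly to that of the ideal gas, and the trace of that matrix converges by (i). So for any δ > 0 there is a finite set of orbitals such that, for small T, the probability of a particle outside them is below δ. On these orbitals the state converges, since their Fock space is finite dimensional. The density matrix therefore converges in trace norm.

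Now let $O_T$ be uniformly bounded lattice fermion operators in I. Suppose that they and their adjoints converge strongly to O and $O^\dagger$. By Kaplansky's density theorem, O and $O^\dagger$ can be approximated together by a polynomial and its adjoint in the limiting state. Trace-norm convergence and (S13) then give

$$\mathcal C_{O_T}(\tau)\to\mathcal C_O^{\rm free}(\tau).\tag{S14}$$

To remove the boundedness assumption, let $\hat\nu_I$ be the fermion number in I. By the Pauli principle, the kinetic energy on the bonds of I is at least $c\lambda^{-2}(\hat\nu_I-1)_+^3$. Since $K+\langle\mathcal G\rangle=O(T\mathcal N)$, this gives $\langle\hat\nu_I^3\rangle\le C$.

We may therefore truncate $\nu(\varphi)$ to $\hat\nu_I\le M$, apply (S14), and let M → ∞. Wick's theorem yields Eq. (5).

**Removing the string.** The boson $a(\varphi)$ is a fermion times an infinite string, so (S14) does not apply to it directly. We remove the distant part of the string with a slow twist of the Lieb-Schultz-Mattis type [21].

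Let I contain the support of φ, and let $\nu_I$ be the sum of $\nu_x$ over I. Put $a_M=a(\varphi)\mathbf 1[\nu_I\le M]$. Then

$$\|a_M\|_\infty^2\le CM,\qquad \|a(\varphi)-a_M\|^2\le C/M,\qquad \|(a(\varphi)-a_M)^\dagger\|\le C .$$

By (S13), the truncation changes $\mathcal C$ by $O(M^{-1/4})$.

Take R with $I\subset(-R,R)$. Let ϑ equal π to the left of −2R, vanish to the right of −R, and be linear in between. Define

$$\mathcal Y=\exp\Big[i\sigma\sum_x\vartheta\big(\tfrac{x-y}\lambda\big)q_x\Big],\qquad O=\mathcal Y^\dagger a_M=a_M\mathcal Y^\dagger .$$

The probability of an excited site in [−2R, R] tends to zero. When there is none, O coincides with the lattice version of

$$O_{R,M}=\int dx\,\bar\varphi(x)\exp\Big[i\int_{-2R}^x(\pi-\vartheta)\,\hat c^\dagger\hat c\Big]\hat c(x)\,\mathbf 1[\hat\nu_I\le M].$$

These lattice versions and their adjoints converge strongly, by dominated convergence in each particle-number sector. By (S14), $\mathcal C_O\to\mathcal C^{\rm free}_{O_{R,M}}$.

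To compare O with $a_M$, write

$$\mathcal C_O(\tau)={\rm Tr}\big[(\mathcal Y^\dagger\rho^{1/2}\mathcal Y_\tau)\,(a_M^\dagger)_\tau\,\rho^{1/2}a_M\big].$$

In the Hilbert-Schmidt norm,

$$\|\mathcal Y^\dagger\rho^{1/2}\mathcal Y_\tau-\rho^{1/2}\|_2^2=\int|e^{u/2-iu\tau}-1|^2S_{\mathcal Y}(du)\le C(1+\tau^2)\int\Phi(u)\,S_{\mathcal Y}(du).$$

By (S1), the last integral equals $\beta\langle\mathcal Y^\dagger H\mathcal Y-H\rangle$. We bound it by adding the same non-negative quantity for $\mathcal Y^\dagger$.

In this sum, a hop from x to x′ is multiplied by $2\cos(\vartheta_x-\vartheta_{x'})-2$. After averaging over y, the hops cost at most $C(N/L)/(R\lambda)\le CT/R$. Any other block changes only if its label meets the ramp, which happens for $O(R\lambda+|X|)$ values of y. The bounds used for (S12) show that these blocks cost $(R\lambda/L)\,o(T\mathcal N)=o(T)$ at fixed R. Altogether,

$$\limsup_{T\to0}\big|\mathcal C_{a(\varphi)}(\tau)-\mathcal C^{\rm free}_{O_{R,M}}(\tau)\big|\le CM^{-1/4}+CM(1+|\tau|)R^{-1/2}.\tag{S15}$$

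Letting R → ∞ and then M → ∞ shows that $\mathcal C_{a(\varphi)}$ converges. Its limit is a locally uniform limit of continuous free fermion correlators, which depend only on s and φ.

The whole argument also applies to the hard-core chain at its vacuum edge, with $\mathcal U=1$ and $W=\mathcal G=0$. The common limit is therefore that of the impenetrable Bose gas. This completes the proof of (iii).

Finally, add a finite-range repulsion to the hard-core chain. Then $0\le W\le C\mathcal P$. Positivity replaces (S7) in the lower bound on the free energy, where (S8) is applied to a sufficiently small multiple of $\mathcal P$. Every other step is unchanged, so these chains have the same limit.
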